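\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\noi}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Fluid limits of earliest-deadline-first networks\\ with reneging and fixed deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of single-server stations is considered in which each job keeps one deadline throughout its sojourn. Stations serve the job with the earliest deadline, and a job reneges if its deadline elapses while it waits. Atar and Shadmi found the fluid limit when deadlines are postponed at each migration, and left the case of fixed deadlines open. We show that the answer depends on how finely deadlines are resolved. Suppose they lie on a grid whose mesh vanishes but is long compared with a service time. Then a fluid limit holds for acyclic networks with time-varying data, and for arbitrary routing with stationary data and a regular (for instance, empty) initial state. In the latter case it is given by a Skorohod problem in a time-varying polyhedral domain. The condition on the mesh is sharp. Without a grid, the limit may depend on the whole service time distribution, and the law of large numbers may fail altogether.

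\medskip
\noi{\bf AMS subject classifications:}\, 60K25, 60F17, 60G57, 68M20

\medskip
\noi{\bf Keywords:}\, earliest deadline first, generalized Jackson networks, reneging, fluid limits, Skorohod problem, measure-valued processes
\end{abstract}

\section{Introduction}

In many real-time systems a job must pass through several processors or links, and it is of use only if it gets through all of them by a given time. A job that falls behind is discarded wherever it happens to be, and the effort already spent on it is wasted. When such a system is overloaded, one wants to know how many jobs are discarded and at which stations.

This article addresses the question at the fluid scale, for a generalized Jackson network whose stations follow the non-preemptive earliest-deadline-first (EDF) rule. The model has several versions. Under {\it soft} EDF, deadlines only determine priority and every job is served. Under {\it hard} EDF, a job reneges once its deadline elapses in a buffer. In a network, a deadline may be {\it postponed} when the job migrates, or it may be {\it fixed} once and for all. Fixed deadlines express an end-to-end constraint, and hard EDF with fixed deadlines is our subject.

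Scaling limits for a single station are well understood. Diffusion limits were obtained by Doytchinov, Lehoczky and Shreve \cite{DLS} for soft EDF and by Kruk et al.\ \cite{KLRS} for hard EDF. Fluid limits for hard EDF are due to Decreusefond and Moyal \cite{DM} and Atar, Biswas and Kaspi \cite{ABK}. Atar et al.\ \cite{ABKR} extended them to time-varying data by means of a measure-valued Skorohod map. For networks, Bramson \cite{Bra} and Kruk \cite{Kru} studied stability, and Kruk et al.\ \cite{KLSY} treated acyclic soft EDF networks in heavy traffic.

The closest work to ours is Atar and Shadmi \cite{AS}. It establishes the fluid limit of soft EDF networks, and that of hard EDF networks in which deadlines are postponed at every migration by an amount of order one. Its authors point out that with fixed deadlines an overloaded station sends its neighbors jobs that are about to expire, so that negligible changes in deadlines may have an effect at the fluid scale. They pose the fluid limit with fixed deadlines as an open question.

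In the present article we answer this question. Let service times be of order $1/N$, and let deadlines be fixed and lie on a grid of vanishing mesh $\del_N$. If $N\del_N\to\iy$, all limit points solve a fluid model that involves only first order data (Theorem \ref{th1}). This model has a unique solution for acyclic networks with time-varying data, and for arbitrary routing with stationary data and a regular initial state (Theorems \ref{th2} and \ref{th3}). Service times need only have a finite mean. The same results hold if, instead, deadlines are postponed by $\del_N$ at each migration. Counterexamples show why the hypotheses are there. With feedback and an irregular initial state, uniqueness and convergence can fail (Theorem \ref{th4}). If $N\del_N$ stays bounded, the fluid model is already wrong for two stations in tandem, and for $\del_N=0$ the true limit depends on the whole service time distribution (Theorem \ref{th5}). Finally, for $\del_N=0$ there is a network with no deterministic limit along any subsequence (Theorem \ref{th6}). Thus the unrestricted question has a negative answer, and $1/N$ is the exact scale at which a general theorem becomes possible.

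Our method comes from \cite{ABK}. There, the queue length and the number of reneging jobs are shown to solve a Skorohod problem whose barrier is the {\it potential queue length} of Kang and Ramanan \cite{KR}, that is, the queue length with service switched off. The relation is derived in the prelimit, and the queue measure is identified only afterwards. We find that in a network the barrier becomes a moving cone, determined by the potential queue lengths and the inverse of the usual reflection matrix. The step that does not carry over is the proof that no reneging occurs away from the barrier. In \cite{ABK} it rests on the frontier process, but in a network a station can lose jobs while its fluid queue is empty. We replace it by Lemma \ref{lem2}: once a station has had capacity to spare for jobs due after time $x$, its losses up to time $x$ are bounded by the total noise in the system. We also use the representation of EDF by one Skorohod problem for each deadline level, taken from \cite{ABKR,AS}.

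\medskip
\noi{\bf Notation:} Vectors in $\R^K$ have coordinates $v^i$, and $|v|=\sum_i|v^i|$, $|v|_U=\sum_{i\in U}|v^i|$. Inequalities, monotonicity, $\wedge$ and $v^\pm$ are understood coordinatewise. A dot denotes a derivative in time, $\Ir$ an indicator, and $\Rightarrow$ convergence in distribution in the Skorohod topology. Finite measures on $\R_+$ carry the weak topology and are identified with their distribution functions on $[0,\iy]$. For a process $X^N$, $\bar X^N=X^N/N$. For a function $f$ on an interval,
\[
V_J(f)=\sup\Big\{\sum_{k=1}^J|f(t_k)-f(s_k)|:\ s_1\le t_1\le s_2\le\dots\le t_J\Big\}.
\]
This seminorm is at most the total variation of $f$, is at most $2J\sup|f|$, and does not increase under a nondecreasing time change.

Section 2 describes the model and states the results. Section 3 contains the proofs.

\section{The network model and main results}

There are $K$ stations, each with one server and an unlimited buffer. The routing matrix $P$ is substochastic with spectral radius less than 1. We set $R=I-P^\top$, so that $R^{-1}\ge0$. The systems are indexed by $N$.

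By time $t$, station $i$ receives $E^i(N\Lambda^i(t))$ external arrivals. Here $E^i$ is a renewal process with positive interarrival times of mean 1, and $\Lambda^i(t)=\int_0^t\la^i(s)ds$. A job arriving at time $s$ has {\it nominal deadline} $s+u$, where the lead time $u>0$ has distribution function $G^i_s$. Lead times are independent given the arrival times. Jobs present at time 0 start in the buffers and have positive nominal deadlines. Server $i$ works at speed $N\mu^i(t)$, and $M^i(t)=\int_0^t\mu^i(s)ds$. Its successive service requirements are positive and i.i.d.\ with mean 1, and $S^i$ is their renewal counting process. The $n$-th job it serves moves on to station $\pi^i_n$, where the $\pi^i_n$ are i.i.d.\ with $\p(\pi^i_n=j)=P_{ij}$, and with the remaining probability it leaves. The initial condition and the arrival, service and routing sequences of the various stations are mutually independent.

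A parameter $\del_N\ge0$ enters in one of two ways.
\begin{itemize}
\item[(F)] {\it Fixed deadlines.} The deadline of a job is its nominal deadline rounded up to a multiple of $\del_N$, and it never changes.
\item[(P)] {\it Postponed deadlines.} The deadline is initially the nominal one, and it increases by $\del_N$ at each migration.
\end{itemize}
If $\del_N=0$, both mean that the deadline is always the nominal one. A job in a buffer reneges as soon as its deadline is less than or equal to the current time. Jobs do not renege in service, so a job that finishes late and is routed to a buffer reneges from that buffer at once. A free server takes the waiting job with the earliest deadline. Ties are broken by nominal deadline and then by any fixed rule. At a given instant, completions, arrivals and reneging are processed before the servers choose.

Let $A^{N,i}(t,x)$ be the number of initial jobs and external arrivals at station $i$ by time $t$ with nominal deadline at most $x$. Let $Q^{N,i}(t,x)$ be the number of jobs in buffer $i$ at time $t$ with deadline at most $x$. Thus $Q^N(t,\cdot)$ is the vector of {\it queue measures} and $Q^N(t,\iy)$ that of queue lengths. Let $L^{N,i}(t)$ be the number of jobs that have reneged from buffer $i$ by time $t$. With $\al_0$ as below, define
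\[
\al^i(t,x)=\al^i_0(x)+\int_0^t\la^i(s)G^i_s(x-s)\,ds,\qquad a(x)=\al(x,x).
\]
We refer to $(\al_0,\la,G,\mu)$ as the {\it data}.

\begin{assumption}\label{as1}
\begin{itemize}
\item[(i)] $\la^i$ and $\mu^i$ are nonnegative, Borel and locally bounded. For each $x$, the map $s\mapsto G^i_s(x-s)$ is Borel and continuous at a.e.\ $s$.
\item[(ii)] $\bar A^N(0,x)\to\al_0(x)$ in probability for $x\in[0,\iy]$, where each $\al^i_0$ is the distribution function of a finite measure on $(0,\iy)$.
\item[(iii)] $a$ is locally Lipschitz.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as2}
$\del_N\to0$ and $N\del_N\to\iy$.
\end{assumption}

Note that $\al(t,x)=a(x)$ for $t\ge x$, and that $0\le\al(t,x')-\al(t,x)\le a(x')-a(x)$ for $x<x'$. Hence $\al$ is continuous on $\R_+\times[0,\iy]$. The data are called {\it stationary} if $\la$, $\mu$ and $G$ do not depend on time. In that case $a^i(t)=\al^i_0(t)+\la^i\int_0^tG^i(s)ds$.

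Recall the oblique reflection map \cite{HR}, \cite[Theorem 7.2]{CY}. For each RCLL function $f$ with $f(0)\ge0$, there is a unique RCLL pair $(z,y)=\Gamma(f)$ such that $z=f+Ry\ge0$, $y$ is nondecreasing, $y(0)=0$ and $\int z^idy^i=0$ for all $i$. Moreover, there is a constant $C_\Gamma$ such that on every interval $[0,T]$,
\begin{equation}\label{lip}
\sup|z-z'|+\sup|y-y'|\le C_\Gamma\sup|f-f'|.
\end{equation}
Restarting at an arbitrary time shows that if $f$ is Lipschitz then so are $z$ and $y$, with a constant at most $C_\Gamma$ times that of $f$.

\begin{definition}\label{def1}
A nondecreasing, locally Lipschitz function $\rho:\R_+\to\R^K$ with $\rho(0)=0$ is a {\rm fluid solution} if the functions
\begin{equation}\label{xi}
(\xi(\cdot,x),y(\cdot,x))=\Gamma\big(\al(\cdot,x)-RM-\rho(\cdot\wedge x)\big),\qquad x\in[0,\iy],
\end{equation}
satisfy, for every finite $x$ and every $i$,
\begin{enumerate}
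\item $\xi^i(x,x)=0$,
\item $\dot\rho^i(t)\,\dot y^i(t,x)=0$ for a.e.\ $t\in[0,x]$.
\end{enumerate}
\end{definition}
Here $y^i(t,x)$ is the capacity that station $i$ has not spent on jobs due by time $x$. The second condition says that a station loses jobs only while all its capacity goes to jobs that are about to expire. By \eqref{lip}, $\xi$ and $y$ are jointly continuous.

We next introduce a Skorohod problem (SP) in a time-varying domain. Let
\[
H(t)=\al(t,\iy)-a(t),\qquad \psi(t)=\al(t,\iy)-RM(t).
\]
Then $H$ is the vector of fluid potential queue lengths.

\begin{definition}\label{def2}
A locally Lipschitz pair $(\phi,\rho)$ solves the SP for $\psi$ in the domain $\{q:R^{-1}q\le R^{-1}H(t)\}$ if
\begin{enumerate}
\item $\phi=\psi-\rho$,
\item $w:=R^{-1}(H-\phi)\ge0$,
\item $\rho$ is nondecreasing, $\rho(0)=0$ and $\int w^id\rho^i=0$ for all $i$.
\end{enumerate}
\end{definition}
For $K=1$ and $P=0$ this is the problem of \cite{ABK}, with constraint $\phi\le H$. In general
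\begin{equation}\label{w}
Rw=RM-a+\rho.
\end{equation}

We now state the main results. The first three hold under both (F) and (P).

\begin{theorem}\label{th1}
Under Assumptions \ref{as1} and \ref{as2}, every subsequence has a further subsequence along which $(\bar L^N,\bar Q^N)\Rightarrow(\rho,\xi)$, where $\rho$ is almost surely a fluid solution and $\xi$ is given by \eqref{xi}.
\end{theorem}

\begin{theorem}\label{th2}
Let Assumption \ref{as1} hold with stationary data, and let $\rho$ be a fluid solution. Then $(\psi-\rho,\rho)$ solves the SP of Definition \ref{def2}.
\end{theorem}

\begin{theorem}\label{th3}
Let Assumptions \ref{as1} and \ref{as2} hold, together with one of the following.
\begin{itemize}
\item[(a)] The network is acyclic, in the sense that $P_{ij}=0$ for $j<i$.
\item[(b)] The data are stationary, and for every $t_0\ge0$ there is an interval $[t_0,t_1]$, $t_1>t_0$, on which the $a^i$ are all convex or all real analytic.
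\end{itemize}
Then there is exactly one fluid solution $\rho$. In case (b) it is determined by the SP, which has exactly one solution. For every $T$,
\[
\sup_{t\le T}|\bar L^N(t)-\rho(t)|+\sup_{t\le T,\ x\in[0,\iy]}|\bar Q^N(t,x)-\xi(t,x)|\to0\quad\text{in probability.}
\]
\end{theorem}

For a network that starts empty, $a$ is convex. So (b) covers every routing matrix and all lead time distributions, including deterministic ones. For other initial states some restriction is needed.

\begin{theorem}\label{th4}
There are a five-station network and stationary data, with $\al_0$ Lipschitz, that have more than one fluid solution. For any $(\del_N)$ satisfying Assumption \ref{as2}, the initial conditions can be chosen so that Assumption \ref{as1} holds and $\bar L^N(1)$ does not converge in distribution.
\end{theorem}

\begin{example}\label{ex}
Take two stations in tandem, initially empty. Jobs arrive at station 1 as a Poisson process of rate $N\la$, $\la>1$, and have lead time 1. Let $\mu^1=1$ and $\mu^2=\mu$. Then
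\[
w^1=t-\la(t-1)^++\rho^1,\qquad w^2=\mu t-\la(t-1)^++\rho^1+\rho^2 .
\]
With $t_*=\la/(\la-1)$, the solution is
\[
\rho^1(t)=(\la-1)(t-t_*)^+,\qquad \rho^2(t)=\big(\min\{\la(t-1),t\}-\mu t\big)^+.
\]
If $\mu>1$, station 2 loses nothing. If $\mu<1$, then after time $t_*$ it loses jobs at rate $1-\mu$ although its fluid queue is empty.
\end{example}

The last two results describe what happens without Assumption \ref{as2}.

\begin{theorem}\label{th5}
Consider Example \ref{ex} with $\mu>1$, so that $\rho^2=0$. Let $\zeta$ denote a service requirement at station 1, and let $t>t_*$.
\begin{itemize}
\item[(a)] If $\sup_NN\del_N<\iy$ and $\zeta$ is unbounded, then, under (F) or (P), there is $c>0$ such that $\p(\bar L^{N,2}(t)\ge c)\to1$.
\item[(b)] If $\del_N=0$, $\zeta\ge1/\mu$, and the requirements at station 2 equal 1, then $\bar L^{N,2}(t)\to(1-\sigma)(t-t_*)$ in probability, where $\sigma$ is the root in $(0,1)$ of $\sigma=\E\, e^{-\la(1-\sigma)\zeta}$.
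\end{itemize}
\end{theorem}

\begin{theorem}\label{th6}
There is a network with unit service requirements that satisfies Assumption \ref{as1} and condition (b) of Theorem \ref{th3}, and for which, when $\del_N=0$, no subsequence of $\bar Q^N(1,\cdot)$ converges in distribution to a deterministic limit.
\end{theorem}

\begin{remark}
Two matters are not resolved here. When $N\del_N$ is bounded, we do not describe the limit points for a general network; by Theorems \ref{th5} and \ref{th6}, such a description would involve more than the data and would allow random limits. For networks that have both feedback and time-varying data we prove only Theorem \ref{th1}.
\end{remark}

\section{Proofs}

We begin with five lemmas. The first two are deterministic. Say that a set $U$ of stations is {\it draining} for $\vartheta\in\R^K$ if there is $u\ge0$, vanishing off $U$, such that $(\vartheta+Ru)^j\le0$ for all $j\in U$. The first lemma is in the spirit of the monotonicity properties of fluid networks in \cite{KW}.

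\begin{lemma}\label{lem1}
Let $\theta:[s_0,s_1]\to\R^K$ be nonincreasing. Let $z,y,r$ be Lipschitz, with $z\ge0$ and $y,r$ nondecreasing, and suppose that a.e.
\[
\dot z=\theta+R\dot y-\dot r,\qquad z^j\dot y^j=0,\qquad \dot r^j\dot y^j=0\quad\text{for all }j.
\]
\begin{itemize}
\item[(a)] If $y^i(t)>y^i(s_0)$, there are $s<t$ and $U\ni i$ such that $U$ is draining for $\theta(s)$ and $|z(s)|_U=0$.
\item[(b)] If $U$ is draining for $\theta(s)$, then $\sum_{j\in U}(z^j+r^j)$ is nonincreasing on $[s,s_1]$.
\end{itemize}
\end{lemma}

\noi{\bf Proof:} Consider an interior time at which the derivatives exist and the equations hold. If $\dot y^j>0$, then $z^j=0$, hence $\dot z^j=0$, and also $\dot r^j=0$. Therefore
\begin{equation}\label{lcp}
\dot y^j>0\quad\text{implies}\quad(\theta+R\dot y)^j=0.
\end{equation}
For (a), choose such a time $s<t$ with $\dot y^i(s)>0$, and take $U=\{j:\dot y^j(s)>0\}$ and $u=\dot y(s)$.

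For (b), consider such a time after $s$, and let $u$ be as in the definition of draining. Put $d=\dot y-u$ and $U'=\{j\in U:d^j\le0\}$. Then $d\ge0$ off $U'$. For $j\in U\setminus U'$ we have $\dot y^j>0$, so \eqref{lcp} applies. For $j\in U'$ we have $(\theta+R\dot y)^j\le(Rd)^j$, because $\theta$ is nonincreasing. Hence
\[
\sum_{j\in U}(\dot z^j+\dot r^j)\le\sum_{j\in U'}(Rd)^j\le\sum_{k\in U'}d^k\Big(1-\sum_{j\in U'}P_{kj}\Big)\le0 .
\]
\qed

The next lemma is the key estimate. It perturbs Lemma \ref{lem1} and assumes no complementarity between $r$ and $y$. Instead, $r$ acts only at finitely many times.

\begin{lemma}\label{lem2}
Let $g_0<\dots<g_n$. Let $z,y,r,e$ be RCLL functions on $[g_0,g_n]$, with $z\ge0$, $y,r$ nondecreasing and $\int z^jdy^j=0$ for all $j$. Assume that $z-Ry+r-e$ is affine, that $y$ is continuous at each $g_k$, and that $r$ is constant on each $[g_{k-1},g_k)$. Then for all $i$ and $m$,
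\[
\min\{y^i(g_m)-y^i(g_0),\ r^i(g_n)-r^i(g_m)\}\le C_\Gamma V_n(e).
\]
\end{lemma}

\noi{\bf Proof:} Let $\vartheta$ be the slope of the affine function. On $[g_{k-1},g_k]$ put $z_k=z+r-r(g_{k-1})$ and $y_k=y-y(g_{k-1})$. The function $z_k$ differs from $z$ only at $g_k$, where $y$ does not jump. Hence, with time starting at $g_{k-1}$,
\[
(z_k,y_k)=\Gamma\big(z(g_{k-1})+\vartheta(\cdot-g_{k-1})+e-e(g_{k-1})\big).
\]
Define $(\hat z_k,\hat y_k)$ in the same way with $e$ replaced by 0. This pair satisfies the hypotheses of Lemma \ref{lem1} with $\theta=\vartheta$ and $r=0$. By \eqref{lip} it is within $C_\Gamma\omega_k$ of $(z_k,y_k)$, where $\omega_k=\sup_{[g_{k-1},g_k]}|e-e(g_{k-1})|$. Note that $\sum_k\omega_k\le V_n(e)$.

If $\hat y^i_k(g_k)=0$ for all $k\le m$, then $y^i(g_m)-y^i(g_0)\le C_\Gamma\sum_k\omega_k$ and we are done. Otherwise $\hat y^i_l(g_l)>0$ for some $l\le m$. Parts (a) and (b) of Lemma \ref{lem1} then give a set $U\ni i$, draining for $\vartheta$, with $|\hat z_l(g_l)|_U=0$. Thus $|z(g_l)|_U\le C_\Gamma\omega_l$. For $k>l$, part (b) gives
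\[
|z(g_k)|_U+|r(g_k)-r(g_{k-1})|_U=|z_k(g_k)|_U\le|\hat z_k(g_k)|_U+C_\Gamma\omega_k\le|z(g_{k-1})|_U+C_\Gamma\omega_k.
\]
Summing over $k>l$ yields $r^i(g_n)-r^i(g_l)\le C_\Gamma\sum_k\omega_k$. \qed

In the next three lemmas Assumptions \ref{as1} and \ref{as2} are in force and $T$ is fixed. The multiples of $\del_N$ are called {\it grid times}. Their number in $[0,T]$, denoted by $J_N$, is $o(N)$. A sequence of processes $e^N$ on $[0,T]$ is called {\it negligible} if $|e^N(0)|+V_{J_N}(e^N)\to0$ in probability. This implies uniform convergence to zero. Processes bounded by a constant times $1/N$ are negligible, and so are nondecreasing, nonnegative processes whose value at $T$ tends to zero in probability.

\begin{lemma}\label{lem3}
Let $X^N(u)$ be either $S(u)-u$, for a renewal process $S$ of rate 1, or $\sum_{n\le u}\chi^N_n$, for martingale differences with $|\chi^N_n|\le1$. Let $\tau^N$ be any nondecreasing processes with $\tau^N(0)\in[0,1]$ and $\tau^N(T)/N$ bounded in probability. Then $\bar X^N\circ\tau^N$ is negligible.
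\end{lemma}

\noi{\bf Proof:} It suffices to show, for each $c$, that $V_{J_N}(X^N)$ computed on $[0,cN]$ is $o(N)$ in probability. Fix an integer $\ell$ and cover $[0,cN]$ by $n=\lceil cN/\ell\rceil$ consecutive blocks of length $\ell$. Let $\Delta_k$ and $W_k$ be the increment and the total variation of $X^N$ on the $k$-th block. Any $J_N$ intervals have their endpoints in the interiors of at most $2J_N$ blocks. By the Cauchy--Schwarz inequality,
\[
V_{J_N}(X^N)\le\sum_k|\Delta_k|+\Big(2J_N\sum_kW_k^2\Big)^{1/2}.
\]
The number of renewals in a block is stochastically at most $1+S(\ell)$. So in both cases $\E W_k^2$ is bounded by a constant depending only on $\ell$, and the last term is $o(N)$ in probability. In the martingale case, $\E|\Delta_k|\le\sqrt\ell$. In the renewal case, $\sum_k|\Delta_k|=2\sum_k\Delta_k^+-X^N(n\ell)$, where $X^N(n\ell)=o(N)$ a.s.\ and $\E\Delta_k^+\le\E(1+S(\ell)-\ell)^+=o(\ell)$ as $\ell\to\iy$. Let $N\to\iy$ and then $\ell\to\iy$. \qed

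Let $B^{N,i}(t,x)$ count the services begun at station $i$ by time $t$ for jobs with deadline at most $x$. Put $Z^N=|B^N(T,\iy)|$. Since $Z^N\le\sum_i(1+S^i(NM^i(T)))$, the sequence $\bar Z^N$ is bounded in probability. We shall use the following fact, valid for each $m\ge1$ on the interval $[0,T]$:
\begin{equation}\label{shift}
\text{for all but at most $Z^N/m$ jobs,}\quad 0\le\text{deadline}-\text{nominal deadline}\le m\del_N .
\end{equation}
Indeed, at most $Z^N/m$ jobs begin $m$ or more services. Define
\begin{align*}
y^{N,i}(t,x)&=\int_0^t\Ir\{\text{server $i$ is idle}\}\,dM^i\\
&\quad+\frac1N\#\{\text{services begun at $i$ by time $t$, not at a grid time, with deadline}>x\}.
\end{align*}

\begin{lemma}\label{lem4}
For each $x\in[0,\iy]$, the sequence $\bar A^N(\cdot,x)-\al(\cdot,x)$ is negligible, and
\begin{equation}\label{bal}
(\bar Q^N(\cdot,x),y^N(\cdot,x))=\Gamma\big(\al(\cdot,x)-RM-\bar L^N(\cdot\wedge x)+e^N\big)
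\end{equation}
for a negligible sequence $e^N$.
\end{lemma}

\noi{\bf Proof:} Fix $i$. Write $g(s)=G^i_s(x-s)$ and $E^N=E^i(N\Lambda^i(\cdot))$. Let $s_n$ be the arrival times at station $i$ and $x_n$ the nominal deadlines. Up to a constant that tends to zero in probability, $\bar A^{N,i}(t,x)-\al^i(t,x)$ equals
\[
\frac1N\sum_{n\le E^N(t)}\big(\Ir\{x_n\le x\}-g(s_n)\big)+\int_0^tg\,d(\bar E^N-\Lambda^i).
\]
The first term is negligible by Lemma \ref{lem3}. So is the second when $g$ is replaced by a left-continuous step function. Given $\eta>0$, Assumption \ref{as1}(i) provides such step functions $g_1\le g\le g_2$ with $\int_0^T(g_2-g_1)d\Lambda^i<\eta$. Replacing $g$ by $g_1$ changes the second term by a process of total variation at most $\int_0^T(g_2-g_1)d(\bar E^N+\Lambda^i)$, whose limit is less than $2\eta$. This proves the first claim.

Let $d^i_n$ be the deadline of the $n$-th job served at station $i$. Let $C^{N,j}(t)$ count the jobs that have joined buffer $j$ by time $t$ and whose deadline was moved on that occasion, by rounding or postponement, from $[0,x]$ to $(x,\iy)$. A job is counted at most once. By \eqref{shift},
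\[
|C^N(T)|\le Z^N/m+|A^N(T,x)-A^N(T,x-m\del_N)|
\]
for every $m$. As $\al$ is continuous, $\bar C^N$ is negligible. Counting the jobs that enter and leave buffer $j$, we get
\begin{align*}
Q^{N,j}(t,x)&=A^{N,j}(t,x)+\sum_i\sum_{n\le B^{N,i}(t,\iy)}\Ir\{d^i_n\le x,\ \pi^i_n=j\}\\
&\quad-C^{N,j}(t)-B^{N,j}(t,x)-L^{N,j}(t\wedge x)+O(1).
\end{align*}
The term $O(1)$ is at most $2K$ in absolute value. It accounts for the jobs in service at time $t$, and for the jobs with deadline at most $x$ that renege after time $x$. Each of the latter was in service at time $x$.

Whether an $n$-th service takes place at station $i$, and the value of $d^i_n$, do not depend on $(\pi^i_k)_{k\ge n}$. Hence the variables $\Ir\{d^i_n\le x\}(\Ir\{\pi^i_n=j\}-P_{ij})$, taken to be 0 if there is no $n$-th service, are martingale differences in $n$. By Lemma \ref{lem3}, the double sum divided by $N$ differs from $(P^\top\bar B^N(t,x))^j$ by a negligible term.

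Next, $B^{N,i}(t,\iy)$ is within 1 of $S^i(N\int_0^t\Ir\{\text{server $i$ is busy}\}dM^i)$, and at most $J_N$ services at station $i$ begin at grid times. By Lemma \ref{lem3} again, $\bar B^N(\cdot,x)-M+y^N(\cdot,x)$ is negligible. Altogether,
\[
\bar Q^N(\cdot,x)=\al(\cdot,x)-RM+Ry^N(\cdot,x)-\bar L^N(\cdot\wedge x)+e^N
\]
with $e^N$ negligible. Finally, $y^N(0,x)=0$, and under EDF $y^{N,i}(\cdot,x)$ increases only when $Q^{N,i}(\cdot,x)=0$. This gives \eqref{bal}. \qed

Consider a job that joins a buffer at time $v$ and reneges from it at time $u\ge v$. Call the job {\it regular} if $[v,u]$ contains a grid time.

\begin{lemma}\label{lem5}
The number of irregular jobs that renege by time $T$ is $o(N)$ in probability.
\end{lemma}

\noi{\bf Proof:} Suppose that an irregular job joined its last buffer after a service occupying $[s,v)$, during which its deadline was $d>s$. Under (F), $d$ is a grid time and $u\ge d$. Under (P), $u\ge d+\del_N$. In both cases $[s,u]$ contains a grid time, which must lie in $[s,v)$. There are at most $KJ_N$ such services.

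Initial jobs that renege from their first buffer are regular, since 0 is a grid time. So any other irregular job is an external arrival that reneges from its first buffer. This is possible only under (P), and only if its lead time is less than $\del_N$. For $\eta=T/n\ge\del_N$, the number of such arrivals is at most
\[
\sum_{k=1}^n|A^N(k\eta,(k+1)\eta)-A^N((k-1)\eta,(k+1)\eta)|.
\]
By Lemma \ref{lem4}, this sum divided by $N$ has a limit not exceeding $\sum_i\int_0^T\la^i(s)G^i_s(2\eta)ds$. The last quantity tends to zero with $\eta$. \qed

\subsection{Proofs for the case $N\del_N\to\iy$}

\noi{\bf Proof of Theorem \ref{th1}:} Let $s<t\le T$. Of the jobs that renege in $(s,t]$, those with deadline at most $s$ were in service at time $s$, and the others have deadline in $(s,t]$. By \eqref{shift},
\[
|L^N(t)-L^N(s)|\le K+Z^N/m+|A^N(T,t)-A^N(T,s-m\del_N)|.
\]
Hence $|\bar L^N(t)-\bar L^N(s)|\le|a(t)-a(s)|+o(1)$ in probability. Since $\bar L^N$ is nondecreasing and starts at 0, it is tight and its limit points are locally Lipschitz.

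Take a subsequence along which $\bar L^N\Rightarrow\rho$, and define $(\xi,y)$ by \eqref{xi}. By \eqref{bal} and \eqref{lip}, $(\bar Q^N(\cdot,x),y^N(\cdot,x))\Rightarrow(\xi(\cdot,x),y(\cdot,x))$, jointly with $\bar L^N$ and jointly for any finite set of values of $x$. As $\bar Q^N$ is monotone in $x$ and $\xi$ is continuous on $[0,T]\times[0,\iy]$, the convergence of $\bar Q^N$ is uniform in $x$. Since $Q^N(x,x)=0$, the first condition of Definition \ref{def1} holds.

It remains to prove the second condition. Fix $x<T$. For a regular job that reneges at a time $u\le x$, let $g$ be the last grid time in $[v,u]$. The job stays in its buffer during $[g,u)$ without being selected, so we may remove it at time $g$ without affecting any other job. Let $r^{N,i}(t)$ be $1/N$ times the number of such jobs at station $i$ with $g\le t$. Write $L^N=L^N_{\rm reg}+L^N_{\rm irr}$ according to regularity, and put
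\[
z^N=\bar Q^N(\cdot,x)-r^N+\bar L^N_{\rm reg}\qquad\text{on }[0,x].
\]
The difference $r^N(t)-\bar L^N_{\rm reg}(t)$ counts jobs with $g\le t<u$, all of which contribute to $\bar Q^N(t,x)$. Thus $0\le z^N\le\bar Q^N(\cdot,x)$, and so $\int z^{N,j}(t)\,y^{N,j}(dt,x)=0$. By \eqref{bal},
\[
z^N(t)=\al_0(x)+\int_0^t\theta_x(s)ds+Ry^N(t,x)-r^N(t)+e^N(t)-\bar L^N_{\rm irr}(t),
\]
where
\begin{equation}\label{theta}
\theta^i_x(s)=\la^i(s)G^i_s(x-s)-(R\mu(s))^i.
\end{equation}
By Lemma \ref{lem5}, $\bar L^N_{\rm irr}$ is negligible. Since $\bar L^N_{\rm reg}(t)\le r^N(t)\le\bar L^N(t+\del_N)$, it follows that $r^N-\bar L^N\to0$ uniformly on $[0,x]$ in probability.

Fix $0<s_0<s_1<s_2<x$ and $\vartheta\in\R^K$. Apply Lemma \ref{lem2} to the grid times in $[s_0,s_2]$, with $g_m$ the last one before $s_1$ and
\[
e=e^N-\bar L^N_{\rm irr}+\int_0^\cdot(\theta_x(s)-\vartheta)ds .
\]
By construction $y^N(\cdot,x)$ is continuous at grid times and $r^N$ changes only there. Letting $N\to\iy$, we obtain almost surely
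\[
\min\{y^i(s_1,x)-y^i(s_0,x),\ \rho^i(s_2)-\rho^i(s_1)\}\le C_\Gamma\int_{s_0}^{s_2}|\theta_x(s)-\vartheta|\,ds.
\]
Both sides are continuous in $(x,s_0,s_1,s_2,\vartheta)$; for the right side, note that $\int_0^T|\theta_x-\theta_{x'}|ds\le|a(x)-a(x')|$. So almost surely the inequality holds for all values at once. Let $t\in(0,x)$ be a Lebesgue point of $\theta_x$ at which $\rho$ and $y(\cdot,x)$ are differentiable. Take $\vartheta=\theta_x(t)$ and $(s_0,s_1,s_2)=(t-\eta,t,t+\eta)$, divide by $\eta$ and let $\eta\to0$. This gives $\min\{\dot y^i(t,x),\dot\rho^i(t)\}=0$. \qed

\noi{\bf Proof of Theorem \ref{th2}:} Comparing \eqref{w} with the identity $\xi(t,t)=0$ shows that $w(t)=y(t,t)\ge0$. Suppose that $w^i(t)>0$. By continuity, $y^i(t,x)>0$ for some $x>t$. For stationary data the function $\theta_x$ in \eqref{theta} is nonincreasing, so Lemma \ref{lem1} applies to $(\xi(\cdot,x),y(\cdot,x),\rho)$ on $[0,x]$. It gives $s<t$ and $U\ni i$ such that $|\xi(s,x)|_U=0$ and $\sum_{j\in U}(\xi^j(\cdot,x)+\rho^j)$ is nonincreasing on $[s,x]$. Hence $\rho^i$ is constant on $[s,x]$, which is a neighborhood of $t$. This proves $\int w^id\rho^i=0$. \qed

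\noi{\bf Proof of Theorem \ref{th3}:} By Theorem \ref{th1}, only uniqueness needs proof.

(a) Let $\rho$ and $\tilde\rho$ be fluid solutions. We show by induction on $i$ that $\rho^i=\tilde\rho^i$ and $y^i(t,x)=\tilde y^i(t,x)$ for $t\le x$. If this holds for the stations $j<i$, then for $t\le x$
\begin{equation}\label{one}
\xi^i(t,x)=f(t,x)-\rho^i(t)+\kappa y^i(t,x),\qquad\kappa=1-P_{ii}>0,
\end{equation}
and the second solution satisfies the same equation with the same $f$. This is a one-dimensional reflection, so $\rho^i$ determines $y^i$, and with $h=f(\cdot,x)-\rho^i$,
\begin{equation}\label{two}
\xi^i(t,x)=h(t)\vee\sup_{s\le t}(h(t)-h(s)).
\end{equation}
Let $D=\rho^i-\tilde\rho^i$, and suppose that $D$ is positive somewhere. Its running maximum is locally Lipschitz and not constant. Hence the times $t$ with $D(t)=\max_{[0,t]}D$ and $\dot D(t)>0$ form a set of positive measure. Choose such a $t$ that is also a density point of $\{\dot\rho^i>0\}$. By \eqref{two}, $\xi^i(t,x)\le\tilde\xi^i(t,x)$ for $x>t$. Now take increments of \eqref{one} over $[t,x]$ for both solutions, and use $\xi^i(x,x)=\tilde\xi^i(x,x)=0$. We get
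\[
D(x)-D(t)\le\kappa\big(y^i(x,x)-y^i(t,x)\big).
\]
The function $\dot y^i(\cdot,x)$ is bounded uniformly for $x$ near $t$, and it vanishes a.e.\ on $\{\dot\rho^i>0\}\cap[0,x]$. So the right side is $o(x-t)$ as $x\downarrow t$, which contradicts $\dot D(t)>0$. Thus $D\le0$, and by symmetry $D=0$.

(b) By Theorem \ref{th2} it suffices to prove uniqueness for the SP. Let $(w,\rho)$ come from a solution and fix $t_0$. We show that on a right neighborhood of $t_0$ the pair is determined by its value at $t_0$.

Put $m^i=\mu^i$ if $w^i(t_0)=0$, and $m^i=\iy$ otherwise. Let $\gamma(t)$ solve the traffic equations with saturation (cf.\ \cite{GM}),
\[
\gamma(t)=m\wedge\big(\dot a(t+)+P^\top\gamma(t)\big).
\]
The right side is a monotone contraction in a weighted maximum norm. So $\gamma(t)$ is unique and is a nondecreasing function of $\dot a(t+)$.

We claim that the set $F=\{i:\gamma^i(t)=m^i\}$ is constant on some interval $(t_0,t_1)$. In the convex case this holds because $\gamma$ is nondecreasing. In the analytic case, fix a candidate set $F$ and solve the linear system $\gamma^i=m^i$ on $F$, $(R\gamma)^i=\dot a^i$ off $F$. The solution is analytic. The candidate is the right one at time $t$ if and only if $\gamma^i<m^i$ off $F$ and $(R\gamma)^i\le\dot a^i$ on $F$. Each of these finitely many inequalities holds throughout, or fails throughout, some interval $(t_0,t_1)$. The claim follows.

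On $[t_0,t_1]$ define
\[
w_*(t)=w(t_0)+\int_{t_0}^t(\mu-\gamma)ds,\qquad\rho_*(t)=\rho(t_0)+\int_{t_0}^t(\dot a-R\gamma)ds.
\]
After decreasing $t_1$ if necessary, we have $w_*\ge0$. Moreover $w_*^i=0$ for $i\in F$, $\rho_*$ is nondecreasing, and $\rho_*^i$ is constant for $i\notin F$. By \eqref{w}, the difference $d=w-w_*$ satisfies $Rd=\rho-\rho_*$. Therefore $d^i\ge0$ for $i\in F$, and $d^i\ge(P^\top d)^i$ for $i\notin F$. This gives $d^-\le P^\top d^-$, and so $d\ge0$.

At any time when $(Rd)^i>0$ we now have $d^i>(P^\top d)^i\ge0$, hence $w^i>0$. Near such a time $\rho^i$ is constant, and so $(Rd)^i$ is nonincreasing. Since $Rd(t_0)=0$, we conclude that $Rd\le0$ on $[t_0,t_1]$. As $R^{-1}\ge0$, this gives $d\le0$. Thus $(w,\rho)=(w_*,\rho_*)$ on $[t_0,t_1]$. \qed

The next proof uses a device of Mandelbaum for producing two solutions of a Skorohod problem; see \cite{Bas}, and also \cite{BK}. The new point is that it applies to the inverse of $R$ for a ring network.

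\medskip
\noi{\bf Proof of Theorem \ref{th4}:} Index the stations by $\mathbb Z/5\mathbb Z$, and let $P_{i,i+1}=p<1$ and $\la=0$. Then
\[
(R^{-1}\nu)^i=(1-p^5)^{-1}\sum_{d=0}^4p^d\nu^{i-d}.
\]
Consider $f(q,p)=q^5+\sum_{d=1}^4p^dq^d$. For $p=1$ it has the simple root $\omega=e^{2\pi\sqrt{-1}/5}$. At $(\omega,1)$ we have $\omega\,\partial_qf=5\omega/(\omega-1)$ and $\partial_pf=5/(\omega-1)$. So the nearby root $q(p)$ satisfies $\frac{d}{dp}\log|q|=-{\rm Re}(1/\omega)<0$ at $p=1$. Fix $p<1$ for which $|q|>1$, and put $u_n={\rm Re}\,q^n$ for $n\le0$.

Define a path $\nu$ on $[0,1]$ by $\nu(0)=0$ and the following rule. During $[|q|^{n-1},|q|^n]$, the coordinate $i=-n$ moves linearly from $u_{n-5}$ to $u_n$ and the other coordinates stay fixed. This path is Lipschitz. Let $v=R^{-1}\nu$. At the end of that time interval,
\[
(1-p^5)v^i=u_n+\sum_{d=1}^4p^du_{n+d-5}={\rm Re}\big(q^{n-5}f(q,p)\big)=0.
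\]
During the interval, $v^i$ is an increasing affine function of $\nu^i$. Hence $v^j\dot\nu^j\le0$ a.e.\ for all $j$. Put $w_\pm=v^\pm$ and $\rho_\pm(t)=\int_0^t(\dot\nu)^\pm ds$. Then
\[
w^j_\pm\dot\rho^j_\pm=0\ \text{ a.e.},\qquad Rw_+-\rho_+=Rw_--\rho_-,\qquad\rho_+(1)-\rho_-(1)=\nu(1)\ne0.
\]

For $k\ge1$, modify $(w_\pm,\rho_\pm)$ on $[0,1/k]$ as follows. On the first half of this interval $w=0$ and $\rho$ rises linearly to $\rho_\pm(1/k)$. On the second half $\rho$ is constant and $w$ rises linearly to $w_\pm(1/k)$. The modified pairs are piecewise linear with finitely many pieces, they still satisfy $w^j\dot\rho^j=0$, and their Lipschitz constants are bounded in $k$.

Let all $\mu^i$ equal $\mu_0$. For each pair, original or modified, define $a(t)=R\mu t-Rw(t)+\rho(t)$ on $[0,1]$, and extend it as a constant beyond 1. Every coordinate of $R\mu$ equals $(1-p)\mu_0$, so for large $\mu_0$ all these functions are nondecreasing. The two original pairs give the same function $a$. The modified pairs give functions $a_{\pm,k}$ that converge uniformly to $a$ as $k\to\iy$.

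Choose initial conditions with $A^N(0,x)=\lfloor Na_{\pm,k}(x)\rfloor$. Theorem \ref{th3}(b) applies, and on $[0,1]$ the solution of the SP is the modified pair. Thus $\bar L^N(1)\to\rho_\pm(1)$ in probability for each $k$. Now let $k=k(N)\to\iy$ slowly enough, and alternate the sign with the parity of $N$. Assumption \ref{as1} holds with $\al_0=a$, and $\bar L^N(1)$ has the two distinct limit points $\rho_\pm(1)$. By Theorem \ref{th1}, there are at least two fluid solutions. \qed

\subsection{Proofs for the case of bounded $N\del_N$}

In this subsection, times and deadlines are measured in units of $1/N$.

\medskip
\noi{\bf Proof of Theorem \ref{th5}:} The nominal deadlines form a Poisson process of rate $\la$ on $(N,\iy)$, and station 1 takes jobs in their order. Let $d_n$, $\zeta_n$ and $c_n$ be the nominal deadline, requirement and completion time of the $n$-th job that it serves, with $d_0=N$ and $c_0=0$. Let $c_n^\circ$ be $c_n$ rounded down to the grid if deadlines are rounded, and $c^\circ_n=c_n$ otherwise. Then $d_{n+1}$ is the first Poisson point after $d_n\vee c^\circ_n$. By the strong Markov property, the variables $X_n=d_{n+1}-d_n\vee c_n^\circ$ are i.i.d.\ exponential with rate $\la$ and independent of $(\zeta_n)$. Their law does not depend on $N$, so we may use the same sequences for all $N$.

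Service $n+1$ begins at time $c_n\vee(d_{n+1}-N)$. Define
\[
Y_0=N,\qquad Y_{n+1}=\big((Y_n+X_n)\wedge N-\zeta_{n+1}\big)^+.
\]
By induction $(d_n-c_n)^+\le Y_n$, with equality if $\del_N=0$. When service $n+1$ begins, the job's nominal deadline is at most $Y_n+X_n$ ahead. The idle time preceding this service is at most $(Y_n+X_n-N)^+$.

The steps $X_n-\zeta_{n+1}$ have mean $-1/t_*<0$. Until $Y$ first vanishes, the sum of the terms $(Y_n+X_n-N)^+$ is at most $\sup_k\{X_k+\sum_{j<k}(X_j-\zeta_{j+1})\}$, which is a.s.\ finite. So $Y$ first vanishes at step $Nt_*+o(N)$. From then on, consider the Lindley recursion $U_{n+1}=(U_n+X_n-\zeta_{n+1})^+$ started at 0. By the law of large numbers, the maximum of $U_n+X_n$ over $O(N)$ steps is $o(N)$. Hence, with probability tending to 1, $Y=U$ over these steps and no further idling occurs. It follows that $Nt+o(N)$ services are completed by time $Nt$.

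The chain $U$ is the waiting time sequence of a stable GI/M/1 queue. It is positive recurrent, and its stationary probability of being 0 is $1-\sigma$ \cite[Section X.5]{Asm}.

In case (a), let $\kappa=\sup_NN\del_N$. Job $n+1$ reneges on reaching station 2 whenever $\zeta_{n+1}\ge Y_n+X_n+\kappa$. As $\zeta$ is unbounded, the ergodic theorem shows that this occurs for a positive fraction of the indices $n\in(Nt_*,Nt)$. In case (b), completions at station 1 are at least $1/\mu$ apart, so no job waits at station 2. Job $n$ therefore reneges there if and only if $Y_n=0$. This occurs for $N(1-\sigma)(t-t_*)+o(N)$ indices. \qed

\noi{\bf Proof of Theorem \ref{th6}:} The network is a directed ring. It has two {\it main} stations, called 1 and 2, with $m$ {\it relay} stations leading from each to the other; $m\ge1$ is chosen below. A relay passes every job on. A main station passes a job on with probability $1/2$, and otherwise the job leaves. All speeds $\mu^i$ and all requirements equal 1, and there are no arrivals. The relays start empty. The initial deadlines at the main stations are the points in $(0,2N]$ of independent Poisson processes $\Pi^1$ and $\Pi^2$ of rate $3/4$. Thus $a$ is piecewise linear.

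All services begin at integer times, and no job waits at a relay. A job begun at a main station at time $n$ and passed on reaches the other one at time $n+m+1$, provided that its deadline exceeds $n+m+1$.

Let $\Delta^N$ be $1/N$ times the number of jobs in buffer 1 minus the number in buffer 2, at time $N$, counting only deadlines in $(1.05N,1.1N]$. By symmetry $\Delta^N$ and $-\Delta^N$ have the same law. We show that
\begin{equation}\label{asym}
\liminf_{N\to\iy}\p(\Delta^N\ge0.03)>0 .
\end{equation}
Then no subsequence of $\Delta^N$ tends to a constant. This proves the theorem, because any limit of the queue measures is dominated by the atomless limit of the initial deadlines.

Without changing the law of the system, we may attach to each point of $\Pi^2$ in advance the routing decision that follows its first service. Let $\Pi$ be the union of $\Pi^1$ and the points of $\Pi^2$ that are to be passed on. It is Poisson with rate $9/8$. For an integer $n_0$, let $\Omega_0$ be the event that $\Pi^2$ has no point in $(0,n_0]$ and that $\Pi^1$ has a point $D_n$ in $(n,n+1]$ for each $0\le n<n_0$. Let $D_{n_0}$ be the first point of $\Pi$ after $n_0$. For $n\ge n_0$, let $D_{n+1}$ be the first point of $\Pi$ after $D_n\vee(n+1)$.

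Put $W_n=D_n-n$. For $n\ge n_0$ we have $W_{n+1}=(W_n-1)^++X_n$, with $X_n$ i.i.d.\ exponential of mean $8/9$. This chain is positive recurrent, and the law of $(W_{n_0+k})_{k\ge0}$ does not depend on $n_0$. Choose $m$ so that its stationary probability of exceeding $m$ is less than $1/10$. Let $b(n)=\#\{k\in[n_0,n]:W_k>m\}$, and let $s_j$ be the $j$-th point of $\Pi^2$ after $n_0$. Let $\Omega_1$ be the event
\[
W_n\le n/20\ \text{ and }\ b(n)\le n/10\ \text{ for all }n\ge n_0,\qquad s_j\ge n_0/2+1.3j\ \text{ for all }j\ge1.
\]
By the ergodic theorem and the law of large numbers, $\p(\Omega_1)\to1$ as $n_0\to\iy$. Also, $\Omega_1$ is independent of $\Omega_0$. Fix $n_0\ge3(m+1)$ with $\p(\Omega_0\cap\Omega_1)>0$. We work on this event, with $N\ge n_0$, and prove by induction on $n\le N$ that
\begin{equation}\label{ind}
\text{at time $n$, station 1 begins to serve a job with deadline at most $D_n$.}
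\end{equation}

Assume \eqref{ind} for all earlier times. A job begun at station 1 at a time $k<n$ can then reach station 2 only if $W_k>m$. So for each $k\le n$, station 2 spends at most $b(k)\le k/10$ of the times $0,\dots,k$ on jobs coming from station 1. At the other times it serves its own initial jobs in order of deadline, as long as any remain. An induction on $k\le n$ gives
\begin{equation}\label{ahead}
\text{each initial job of station 2 with deadline at most $n_0/2+1.17k$ is begun before time $k$.}
\end{equation}
Indeed, if none of these jobs has reneged, then before time $k$ either all or at least $0.9k$ of them have been begun. Those still waiting have deadlines $s_j$ with $j>0.9k$. These exceed $n_0/2+1.17k>k+1$, so none reneges by time $k+1$.

Now consider the job with deadline $D_n$. If it started at station 2, then $n\ge n_0$ and
\[
D_n\le1.05n\le n_0/2+1.17(n-m-1).
\]
By \eqref{ahead} it was begun before time $n-m-1$, and it was passed on. So wherever it started, it has joined buffer 1 by time $n$. It has not expired, as $D_n>n$. It has not been served there, as the earlier services had deadlines at most $D_{n-1}<D_n$. It is therefore waiting at time $n$, and \eqref{ind} follows.

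By \eqref{ind}, up to time $N$ station 1 has served no job with deadline beyond $1.05N$. All its initial jobs with deadline in $(1.05N,1.1N]$ are thus still waiting, and their number is $0.0375N+o(N)$. Buffer 2 holds no job with deadline in this range: its initial ones have been begun, by \eqref{ahead}, and none has come from station 1. This proves \eqref{asym}. \qed

\end{document}
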